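\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Young's inequality for the collision operator]{Optimal Young's inequalities for the Boltzmann collision operator via heat flow and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in Young's inequality for the gain part of the Boltzmann collision operator, in every dimension $n\geq 2$. A heat flow argument gives the inequality with the Beckner--Brascamp--Lieb constant and the smallest possible angular weight. For Maxwellian molecules we then compute the best constant for each angular kernel, up to a universal factor that depends on neither the dimension nor the exponents. Finally, we find the necessary and sufficient condition on the angular kernel for the inequality to hold, for Maxwellian molecules and hard potentials and for all exponents.
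\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
The density $f(t,x,v)\geq 0$ of a dilute gas in $\R^n$, $n\geq2$, evolves according to
\begin{equation*}
\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-Q^-(f,f).
\end{equation*}
This paper concerns the gain term
\begin{equation}\label{gain}
Q^+(g,h)(v)=\int_{\R^n}\int_{S^{n-1}}g(v')\,h(v'_*)\,|u|^\lambda\, b(\hat u\cdot\omega)\dd\omega\dd v_*,
\end{equation}
where $u=v-v_*$, $\hat u=u/|u|$, and
\begin{equation*}
v'=\frac{v+v_*}{2}+\frac{|u|}{2}\,\omega,\qquad v'_*=\frac{v+v_*}{2}-\frac{|u|}{2}\,\omega .
\end{equation*}
We consider Maxwellian molecules ($\lambda=0$) and hard potentials ($\lambda>0$). The angular kernel $b\geq0$ is integrable on the sphere (Grad's cut-off). Write $\hat u\cdot\omega=\cos\theta$ and, throughout the paper,
\begin{equation*}
c=\cos\tfrac\theta2,\qquad s=\sin\tfrac\theta2,\qquad \dd\mu(\theta)=|S^{n-2}|\,b(\cos\theta)\sin^{n-2}\theta\dd\theta .
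\end{equation*}

We have $v'=v+sy$ and $v'_*=v+cz$, where $y\perp z$ and $|y|=|z|=|u|$. Let $\sigma$ be the measure on such pairs $(y,z)$ under which $y$ is Lebesgue distributed and $z$ is uniformly distributed, with total mass one, on the sphere of radius $|y|$ in $y^\perp$. There is only one $O(n)$-invariant probability measure on orthonormal pairs. Hence $\sigma$ is symmetric in $y$ and $z$, and \eqref{gain} becomes
\begin{equation}\label{gain2}
Q^+(g,h)(x)=\int_0^\pi\!\int g(x+sy)\,h(x+cz)\,|y|^\lambda\dd\sigma(y,z)\dd\mu(\theta).
\end{equation}
We take \eqref{gain2} as the definition of $Q^+$ for any finite Borel measure $\mu\geq0$ on $(0,\pi)$. Since $Q^+$ is a positive operator, all functions will be nonnegative and Borel.

\subsection{Young's inequality}
From now on $1\leq p,q,r\leq\infty$ and $1/p+1/q=1+1/r$. Let $\jb v=(1+|v|^2)^{1/2}$, and let $N_\lambda(\mu)\in[0,\infty]$ be the best constant in
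\begin{equation}\label{young}
\|Q^+(g,h)\|_{r}\leq N_\lambda(\mu)\,\|\jb v^\lambda g\|_{p}\,\|\jb v^\lambda h\|_{q}.
\end{equation}
We call the exponents \emph{interior} if $1<p,q,r<\infty$. Otherwise $p=1$, $q=1$ or $r=\infty$.

Bounds of this type go back to Gustafsson \cite{G}, for truncated kernels; see also \cite{MV} and \cite{DKR}. Alonso and Carneiro \cite[Theorem 2]{AC} proved \eqref{young} for all exponents and without truncation. They used an equivalent weighted norm and obtained the constant
\begin{equation}\label{ACconst}
2^{\lambda+1}\int_0^\pi (cs)^{-n/r'}\dd\mu .
\end{equation}
Alonso, Carneiro and Gamba \cite[Theorem 1]{ACG} included inelastic collisions. In the elastic case their constant is an explicit multiple of
\begin{equation}\label{ACGconst}
\Big(\int_0^\pi s^{-n/r'}\dd\mu\Big)^{r'/q'}\Big(\int_0^\pi c^{-n/r'}\dd\mu\Big)^{r'/p'} .
\end{equation}
They found the sharp constant when $\lambda=0$ and $(p,q,r)=(2,1,2)$ or $(1,2,2)$. They also raised the problem of the sharp form in the other cases, by analogy with the theorem of Beckner \cite{Be} and Brascamp--Lieb \cite{BL}.

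There has been recent progress in dimension three. Ampatzoglou and L\'eger \cite{AL} treated bounded kernels for values of $r$ at which \eqref{ACGconst} is infinite. Chou, He, Jiang and Spector \cite[Proposition 2.5]{CHJS} obtained an integral condition on $b$ for soft potentials by estimating each angle separately. The hard potential estimates without loss of moments in \cite{HJKL} and \cite{AL} concern particular or bounded kernels, and go in a different direction from ours.

Let $A_p=(p^{1/p}/p'^{\,1/p'})^{1/2}$, with $A_1=A_\infty=1$, and set
\begin{equation*}
K=(A_pA_qA_{r'})^n,\qquad W(\theta)=c^{-n/p'}\,s^{-n/q'} .
\end{equation*}
Thus $K$ is the sharp constant in Young's inequality for convolution on $\R^n$. It is less than $1$ for interior exponents and equal to $1$ otherwise.

\begin{theorem}\label{thm1}
For all $n\geq2$, $\lambda\geq0$, all exponents and all $\mu$,
\begin{equation}\label{main1}
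N_\lambda(\mu)\leq N_0(\mu)\leq K\int_0^\pi W\dd\mu .
\end{equation}
\begin{itemize}
\item[(i)] If $\mu$ is a point mass, then $N_0(\mu)=K\int W\dd\mu$. If $W_1$ is continuous and $N_0(\mu)\leq\int W_1\dd\mu$ for all smooth kernels $b$, then $W_1\geq KW$.
\item[(ii)] If the exponents are not interior, then $N_0(\mu)=\int W\dd\mu$ for every $\mu$. If $p=1$ or $q=1$, then also $N_\lambda(\mu)=\int W\dd\mu$ for every $\lambda\geq0$.
\item[(iii)] Let the exponents be interior, $\lambda=0$ and $0<\int W\dd\mu<\infty$. Nonzero functions $g\in L^p$, $h\in L^q$ satisfy $\|Q^+(g,h)\|_r=K\big(\int W\dd\mu\big)\|g\|_p\|h\|_q$ if and only if $\mu$ is concentrated at one angle $\theta$ and
\begin{equation*}
g(v)=C_1e^{-\kappa p'c^2|v-\bar v|^2},\qquad h(v)=C_2e^{-\kappa q's^2|v-\bar v|^2}
\end{equation*}
for some $C_1,C_2,\kappa>0$ and $\bar v\in\R^n$.
\end{itemize}
\end{theorem}

In the notation of \cite{AC}, $\int W\dd\mu=2^{n-2}|S^{n-2}|\,\beta_b(-\frac n{2p'},-\frac n{2q'})$, and passing to the weighted norms used there costs at most a factor $2^\lambda$. Since $1/r'=1/p'+1/q'$, H\"older's inequality shows that $\int W\dd\mu$ is at most \eqref{ACGconst}, which is at most \eqref{ACconst}.

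When $n$ is even, $\sigma$ is an average of measures carried by the graphs of orthogonal complex structures, and \eqref{main1} can be deduced from \cite{Be,BL}. In odd dimensions, including $n=3$, no such structure exists. In Section 2 we treat all dimensions at once by heat flow, a method developed for convolution and Brascamp--Lieb inequalities in \cite{CLL,BCCT,BB}. The integration by parts that makes it work here is a form of the identity behind Villani's Fisher information estimate for $Q^+$ \cite{V}; see also \cite{MT}.

\subsection{The best constant for a general kernel}
For interior exponents, part (iii) shows that different angles have different extremizers. One may therefore hope to gain from the integration in $\theta$. Our second theorem measures this gain. Let
\begin{equation}\label{window}
\delta=\min\Big\{\frac1r,\frac1{p'},\frac1{q'}\Big\},\qquad w=\max\Big\{\frac1{n\delta},\frac1{\sqrt{n\delta}}\Big\}.
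\end{equation}
For integers $l,m\geq0$ define
\begin{equation*}
I_{lm}=\Big\{\theta:\ l\leq\frac{\log(1/c)}{w}<l+1,\ \ m\leq\frac{\log(1/s)}{w}<m+1\Big\},\qquad \nu_{lm}=\int_{I_{lm}}W\dd\mu,
\end{equation*}
and put
\begin{equation}\label{calN}
\mc N=\max\Big\{\sup_l\Big(\sum_m\nu_{lm}^{q'}\Big)^{1/q'},\ \sup_m\Big(\sum_l\nu_{lm}^{p'}\Big)^{1/p'}\Big\}.
\end{equation}

\begin{theorem}\label{thm2}
There is a universal constant $C$ such that, for all $n\geq2$, all interior exponents and all $\mu$,
\begin{equation*}
C^{-1}K\,\mc N\leq N_0(\mu)\leq C\,K\,\mc N .
\end{equation*}
\end{theorem}

The constant $C$ does not depend on $n$, $p$, $q$ or $\mu$. As $\delta\to0$ the cell $I_{00}$ exhausts $(0,\pi)$, in agreement with Theorem \ref{thm1}(ii). Section 3 contains the proof. The exact value of $N_0(\mu)$ remains open when the exponents are interior and $\mu$ is not a point mass. The example below shows that testing on Maxwellians does not determine it.

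\subsection{The admissible kernels}
We can now describe all the kernels for which \eqref{young} holds. For $j\geq0$ let
\begin{equation*}
D_j=2^{jn/q'}\mu\{2^{-j-1}<s\leq2^{-j}\},\qquad D^*_j=2^{jn/p'}\mu\{2^{-j-1}<c\leq2^{-j}\}.
\end{equation*}
When $q=p'$, let $\|D\|_H$ be the norm on $\ell^p$ of the Hankel matrix $(D_{k+m})_{k,m\geq0}$. This is the supremum of $\sum D_{k+m}Y_kZ_m$ over unit vectors $Y\in\ell^p$ and $Z\in\ell^q$.

\begin{theorem}\label{thm3}
Let $n\geq2$ and $\lambda\geq0$. Up to constants depending only on $n,p,q,\lambda$,
\begin{equation*}
N_\lambda(\mu)\approx
\begin{cases}
\|D\|_{\ell^{q'}}+\|D^*\|_{\ell^{p'}}&\text{if }1<p,q,r<\infty,\\
\|D\|_{\ell^{1}}+\|D^*\|_{\ell^{1}}&\text{if }p=1,\text{ or }q=1,\text{ or }(r,\lambda)=(\infty,0),\\
\|D\|_{H}+\|D^*\|_{H}&\text{if }r=\infty,\ 1<p<\infty,\ \lambda>0 .
\end{cases}
\end{equation*}
In particular, \eqref{young} holds with a finite constant if and only if the right-hand side is finite.
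\end{theorem}

For example, let $p,q>1$ and
\begin{equation}\label{example}
b(\cos\theta)=\theta^{\,n/q'-n+1}\,|\log\theta|^{-\kappa}\,\one_{\{\theta<1/2\}},
\end{equation}
so that $D_j\approx j^{-\kappa}$ for large $j$. The constants \eqref{ACconst} and \eqref{ACGconst} are infinite for every $\kappa$, and the one in \eqref{main1} is finite for $\kappa>1$. For interior exponents, \eqref{young} holds exactly when $\kappa>1/q'$. In this case centered Maxwellians satisfy the inequality with $\lambda=0$ for every $\kappa\geq0$, as we check at the end of Section 4.

\section{Heat flow approach to collisions with a fixed angle}

\subsection{A trilinear form over right triangles}
We use a notation that treats the three functions alike. Put
\begin{equation*}
(p_0,p_1,p_2)=(r',p,q),\qquad a_i=1/p_i,\qquad \alpha_i=1-a_i,
\end{equation*}
so that $(\alpha_0,\alpha_1,\alpha_2)=(1/r,1/p',1/q')$ and $\alpha_0+\alpha_1+\alpha_2=1$. The points
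\begin{equation*}
x_0=x,\qquad x_1=x+sy,\qquad x_2=x+cz
\end{equation*}
form a right triangle. The side opposite to $x_i$ has length $\ell_i|y|$, where $(\ell_0,\ell_1,\ell_2)=(1,c,s)$. With $0^0=1$ we have
\begin{equation*}
W=\prod_i\ell_i^{-n\alpha_i},\qquad K=\prod_i\big(\alpha_i^{\alpha_i}/a_i^{a_i}\big)^{n/2}.
\end{equation*}
Define
\begin{equation*}
\Lambda_\theta(f_0,f_1,f_2)=\iint f_0(x_0)f_1(x_1)f_2(x_2)\dd\sigma\dd x,\qquad
\Omega=\Big(\frac{|y|}{\jb{x_1}\jb{x_2}}\Big)^\lambda .
\end{equation*}
By \eqref{gain2} and duality,
\begin{equation}\label{dual}
N_\lambda(\mu)=\sup_{\|f_i\|_{p_i}=1}\ \int_0^\pi\!\!\iint f_0(x_0)f_1(x_1)f_2(x_2)\,\Omega\dd\sigma\dd x\dd\mu .
\end{equation}
Since $|y|=|x_1-x_2|\leq\jb{x_1}\jb{x_2}$, we have $\Omega\leq1$. Thus $N_\lambda\leq N_0$.

Our first lemma is the case $\lambda=0$ of the argument by marginals in \cite{CHJS}.

\begin{lemma}\label{holder}
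For all exponents, $\Lambda_\theta(f_0,f_1,f_2)\leq W(\theta)\prod_i\|f_i\|_{p_i}$.
\end{lemma}

\begin{proof}
Under $\sigma$, each of $y$, $z$ and $sy-cz$ has length $|y|$ and a uniformly distributed direction, and so is Lebesgue distributed. Hence, if $\{i,j,k\}=\{0,1,2\}$, the image of $\dd\sigma\dd x$ under $(x_j,x_k)$ is $\ell_i^{-n}\dd x_j\dd x_k$. This settles the case $p_i=\infty$, in which $p_j=p_k=1$. Otherwise put $u_i=f_i(x_i)^{p_i}$ and apply H\"older's inequality to
$f_0f_1f_2=(u_1u_2)^{\alpha_0}(u_0u_2)^{\alpha_1}(u_0u_1)^{\alpha_2}$.
\end{proof}

For interior exponents and $t\in\R$, let $\gamma_i^t$ be the positive multiple of $\exp(-\pi e^{-2t}|x|^2/\alpha_i)$ with $\|\gamma^t_i\|_{p_i}=1$. Then $\gamma_i^t(x)=e^{-na_it}\gamma_i^0(e^{-t}x)$. Define
\begin{equation}\label{defE}
E(t_0,t_1,t_2)=\Big(\frac{\prod_ie^{2\alpha_it_i}}{\sum_i\alpha_ie^{2t_i}}\Big)^{n/2}.
\end{equation}
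This function is unchanged when the same number is added to all $t_i$, and $E(0,0,0)=1$.

\begin{lemma}\label{gauss}
$\Lambda_\theta(\gamma_0^{t_0},\gamma_1^{t_1},\gamma_2^{t_2})=K\,W(\theta)\,E(t_0+\log\ell_0,\,t_1+\log\ell_1,\,t_2+\log\ell_2)$.
\end{lemma}

\begin{proof}
Let $T_i=\alpha_ie^{2t_i}$ and $S=\sum_i1/T_i$. Completing the square in $x$ gives
\begin{equation*}
\sum_i\frac{|x_i|^2}{T_i}=S|x-\bar x|^2+\frac1S\sum_{i<j}\frac{|x_i-x_j|^2}{T_iT_j}=S|x-\bar x|^2+\frac{\sum_i\ell_i^2T_i}{S\,T_0T_1T_2}\,|y|^2,
\end{equation*}
where $\bar x$ depends only on $(y,z)$. So the value of $\Lambda_\theta$ on the functions $e^{-\pi|x|^2/T_i}$ is $(T_0T_1T_2/\sum_i\ell_i^2T_i)^{n/2}$. Now divide by their norms, which are $(a_iT_i)^{na_i/2}$.
\end{proof}

We next find a substitute for the missing complex structure. For $y\neq0$ let $J=J(y,z)$ be the antisymmetric map
\begin{equation*}
Je=(e\cdot\hat y)\,\hat z-(e\cdot\hat z)\,\hat y .
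\end{equation*}
It is a quarter turn on the plane of the triangle and vanishes on the orthogonal complement. For $\chi\in\C$ write $[\chi]=(\operatorname{Re}\chi)I+(\operatorname{Im}\chi)J$. Finally, let
\begin{equation*}
(\zeta_0,\zeta_1,\zeta_2)=(-s+\ii c,\,-\ii c,\,s),\qquad\text{so that }|\zeta_i|=\ell_i .
\end{equation*}

\begin{lemma}\label{ibp}
Let $e\in\R^n$, and let $\chi\in\C^3$ satisfy $\sum_j\zeta_j\chi_j=0$. Suppose that $\Phi\in C^1(\R^{3n})$, and that $\Phi$ and $\nabla\Phi$, evaluated at $(x_0,x_1,x_2)$, are integrable for $\dd\sigma\dd x$. Then
\begin{equation*}
\iint\sum_j[\chi_j]e\cdot\nabla_{x_j}\Phi\dd\sigma\dd x=0 .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $e\neq0$. By real linearity it is enough to consider
\begin{equation*}
\chi=(1,1,1),\quad(\ii,\ii,\ii),\quad(0,s,\ii c),\quad(0,-\ii s,c).
\end{equation*}
In each case we exhibit a flow $\varphi_t$ that preserves $\dd\sigma\dd x$ and moves $x_j$ with velocity $[\chi_j]e$. The lemma then follows by integrating $\Phi\circ\varphi_1-\Phi=\int_0^1\frac{\mathrm d}{\mathrm dt}\Phi\circ\varphi_t\dd t$ and using Fubini's theorem.

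The first two flows are $x\mapsto x+te$ and $x\mapsto x+tJe$, with $(y,z)$ fixed. For the third, fix $x$ and discard the null set where $y$ is parallel to $e$. Let $y_t=y+te$. Let $R_t$ be the rotation of the plane spanned by $y$ and $e$ that sends $\hat y$ to $\hat y_t$, extended by the identity. Put $z_t=|y_t|R_t\hat z$. Since $R_t$ maps $y^\perp$ isometrically onto $y_t^\perp$, this flow preserves $\sigma$. At $t=0$ we have $\dot Rv=\big((v\cdot\hat y)e-(v\cdot e)\hat y\big)/|y|$. Therefore $\dot y=e$ and
\begin{equation*}
\dot z=(e\cdot\hat y)\hat z-(e\cdot\hat z)\hat y=Je,
\end{equation*}
as required. The fourth flow is obtained by exchanging $y$ and $z$, which changes the sign of $J$.
\end{proof}

\subsection{Monotonicity under the heat flow}
The following lemma is the sharp form of Lemma \ref{holder}.

\begin{lemma}\label{heat}
For interior exponents,
\begin{equation}\label{fixed}
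\Lambda_\theta(f_0,f_1,f_2)\leq K\,W(\theta)\prod_i\|f_i\|_{p_i}.
\end{equation}
Nonzero $f_i\in L^{p_i}$ give equality if and only if $f_i=C_i\exp(-\kappa\ell_i^2|x-\bar v|^2/\alpha_i)$ for some $C_i,\kappa>0$ and $\bar v\in\R^n$.
\end{lemma}

\begin{proof}
Assume that $\|f_i\|_{p_i}=1$, and set
\begin{equation*}
\kappa_i=\frac{a_i\alpha_i}{\ell_i^2},\qquad u_i(t)=e^{t\kappa_i\Delta}f_i^{p_i},\qquad f_i(t)=u_i(t)^{a_i}.
\end{equation*}
For $t>0$ these functions are smooth and positive. Let $F=\prod_if_i(t,x_i)$ and $\xi_i=(\nabla\log f_i)(t,x_i)$, and let $\Lambda(t)=\iint F\dd\sigma\dd x$.

\smallskip
\noindent\emph{Step 1: integrability.} Write $u_i(t)=G*f_i^{p_i}$, where $G$ is a heat kernel. For $k\geq1$ and $d=1,2$, Jensen's inequality gives
\begin{equation*}
\Big|\frac{\nabla^du_i}{u_i}\Big|^k u_i\leq\Big(\Big|\frac{\nabla^dG}{G}\Big|^kG\Big)*f_i^{p_i}\in L^1 .
\end{equation*}
Thus $f_i(t)(1+|\xi_i|^2+|\nabla\xi_i|)$ is bounded in $L^{p_i}$, locally uniformly in $t>0$. By Lemma \ref{holder}, all the integrals below converge absolutely, locally uniformly in $t$. In particular $\Lambda$ is locally absolutely continuous, with derivative $\iint\partial_tF\dd\sigma\dd x$.

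\smallskip
\noindent\emph{Step 2: the derivative.} The heat equation gives
\begin{equation}\label{der1}
\Lambda'(t)=\iint F\sum_i\Big(\kappa_i\dive\xi_i+\frac{\alpha_i}{\ell_i^2}|\xi_i|^2\Big)\dd\sigma\dd x .
\end{equation}
For fixed $i$ consider
\begin{equation*}
\chi_j=\frac{\alpha_i}{\ell_i^2}\,\one_{\{j=i\}}-\frac{\alpha_i\alpha_j}{\bar\zeta_i\zeta_j}.
\end{equation*}
Since $\sum_j\alpha_j=1$, we have $\sum_j\zeta_j\chi_j=0$. Moreover $\chi_i=\kappa_i$. Apply Lemma \ref{ibp} to $\Phi=F\,(\xi_i\cdot e)$ and sum over $e$ in an orthonormal basis. This yields
\begin{equation*}
\iint F\Big(\kappa_i\dive\xi_i+\sum_j[\chi_j]\xi_i\cdot\xi_j\Big)\dd\sigma\dd x=0 .
\end{equation*}
Insert these three identities in \eqref{der1} and put $\psi_i=\alpha_i\xi_i/\ell_i^2$. We obtain
\begin{equation*}
\Lambda'(t)=\iint F\,\mc D\dd\sigma\dd x,\qquad \mc D=\sum_{i,j}[\zeta_i\bar\zeta_j]\psi_i\cdot\psi_j .
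\end{equation*}
Define
\begin{equation*}
X=-\sum_i(\operatorname{Im}\zeta_i)\psi_i=c(\psi_1-\psi_0),\qquad Y=\sum_i(\operatorname{Re}\zeta_i)\psi_i=s(\psi_2-\psi_0).
\end{equation*}
Since $J$ is antisymmetric, $\mc D=|X|^2+|Y|^2-2JX\cdot Y$. Hence
\begin{equation}\label{squares}
\mc D=|Y-JX|^2+|X|^2-|JX|^2=|X+JY|^2+|Y|^2-|JY|^2 .
\end{equation}
As $\|J\|\leq1$, we conclude that $\Lambda'(t)\geq0$.

\smallskip
\noindent\emph{Step 3: the limits.} Convergence of $u_i$ in $L^1$ implies convergence of $u_i^{a_i}$ in $L^{p_i}$. So Lemma \ref{holder} shows that $\Lambda(t)\to\Lambda_\theta(f_0,f_1,f_2)$ as $t\to0$. Because $\sum_ia_i=2$, replacing each $u_i(t,x)$ by $t^{n/2}u_i(t,\sqrt t\,x)$ does not change $\Lambda(t)$. As $t\to\infty$ these rescaled functions converge in $L^1$ to $(4\pi\kappa_i)^{-n/2}e^{-|x|^2/4\kappa_i}$. The $a_i$-th power of this limit is $\gamma_i^{t_i}$ with $t_i+\log\ell_i=\frac12\log4\pi$. By Lemma \ref{gauss}, $\Lambda(t)\to KW(\theta)$, which proves \eqref{fixed}.

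\smallskip
\noindent\emph{Step 4: equality.} The stated Gaussians give equality by Lemma \ref{gauss} and translation invariance. Conversely, suppose that equality holds. Then $\iint F\mc D\dd\sigma\dd x=0$ at some $t>0$. By continuity and \eqref{squares}, $Y=JX$ and $X=-JY$ for all $x$ and all orthogonal $y,z$ with $|y|=|z|>0$.

Replacing $z$ by $-z$ fixes $X$ and changes the sign of $J$. Hence $Y=JX$ gives
\begin{equation*}
\psi_2(x+cz)+\psi_2(x-cz)=2\psi_0(x)\qquad\text{for all }x\text{ and all }z\neq0 .
\end{equation*}
So $\psi_2=\psi_0$, and this map is affine. In the same way $\psi_1=\psi_0$. The common linear part $M$ is symmetric, since $\psi_0$ is a gradient. Now $Y=JX$ reads $Mz=JMy$, whence $\hat z\cdot M\hat z=\hat y\cdot M\hat y$ for every orthonormal pair. Thus $M$ is a multiple of the identity, and a negative one because $u_i(t)\in L^1$.

It follows that $u_i(t)$ is the kernel of $e^{\tau\kappa_i\Delta}$ centered at $\bar v$, with $\tau$ and $\bar v$ independent of $i$. Take Fourier transforms. The Riemann--Lebesgue lemma forces $\tau>t$, and $f_i^{p_i}$ is the kernel of $e^{(\tau-t)\kappa_i\Delta}$ centered at $\bar v$. This is the stated form.
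\end{proof}

\subsection{The sharp angular weight}
\begin{proof}[Proof of Theorem \ref{thm1}]
To get \eqref{main1}, integrate Lemma \ref{heat} in $\theta$, or Lemma \ref{holder} if the exponents are not interior.

We prove (ii) with truncated powers, as in \cite[Lemma 5]{AC}. Let $\alpha_k=0$, so that $p_k=1$, and let $i,j$ be the other two indices. Then $a_i=\alpha_j$ and $a_j=\alpha_i$. For $R>1$ take
\begin{equation*}
f_i=|x|^{-na_i}\one_{\{R<|x|<R^3\}},\qquad f_j=|x|^{-na_j}\one_{\{R<|x|<R^3\}},
\end{equation*}
so that $\|f_i\|_{p_i}\|f_j\|_{p_j}=2|S^{n-1}|\log R$. Let $f_k$ be the $L^1$-normalized indicator of the ball of radius $\varepsilon$ about $0$. We use $x_k$ in place of $x$ as a variable of integration. At $x_k=0$ we have $|x_i|=\ell_j|y|$ and $|x_j|=\ell_i|y|$, so Fatou's lemma gives
\begin{equation*}
\liminf_{\varepsilon\to0}\Lambda_\theta\geq\int_{\R^n}f_i(\ell_jy)f_j(\ell_iy)\dd y=W(\theta)\,|S^{n-1}|\,\big(2\log R-|\log(\ell_i/\ell_j)|\big)_+ .
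\end{equation*}
Integrate in $\theta$, divide by the norms and let $R\to\infty$. We find $N_0(\mu)\geq\int W\dd\mu$. If $k\in\{1,2\}$, then at $x_k=0$ we have $\Omega=(|y|/\jb y)^\lambda$, and $|y|>R$ on the support of the integrand. The same argument then gives $N_\lambda(\mu)\geq\int W\dd\mu$.

For non-interior exponents, (i) follows from (ii). For interior exponents, the first claim of (i) is contained in Lemma \ref{heat}. For the second, let smooth kernels concentrate at an angle $\theta$ and test on the extremizers for that angle. The expression in Lemma \ref{gauss} is continuous in the angle, so $W_1(\theta)\geq KW(\theta)$.

Finally, suppose that equality holds in (iii). Then $f_0=Q^+(g,h)^{r-1}$, $f_1=g$, $f_2=h$ give equality in \eqref{fixed} for $\mu$-almost every $\theta$. So $g$ and $h$ are Gaussians of the stated form. The ratio $p'c^2/(q's^2)$ of their coefficients determines $\theta$, and hence $\mu$ is a point mass. The converse follows from Lemma \ref{heat}.
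\end{proof}

\section{The best constant for Maxwellian molecules}

In this section the exponents are interior, $\delta$ and $w$ are given by \eqref{window}, and $C$ denotes universal constants. Note that $\delta=\min_i\alpha_i\leq1/3$. We compare $N_0(\mu)$ with the norm of a form on sequences.

\subsection{A discrete model}
As $\theta$ increases, $c$ decreases and $s$ increases. Hence the set $S=\{(l,m):I_{lm}\neq\emptyset\}$ satisfies
\begin{equation}\label{chain}
(l-l')(m-m')\leq0\qquad\text{for all }(l,m),(l',m')\in S .
\end{equation}

\begin{lemma}\label{discrete}
For nonnegative sequences $X,Y,Z$ on $\Z$,
\begin{equation*}
\sum_{k\in\Z}\ \sum_{(l,m)\in S}\nu_{lm}X_kY_{k+l}Z_{k+m}\leq2\,\mc N\,\|X\|_{r'}\|Y\|_p\|Z\|_q .
\end{equation*}
\end{lemma}

\begin{proof}
Assume that the three norms equal $1$. By \eqref{chain}, the map $(l,m)\mapsto m-l$ is injective on $S$. Let $S_1$ consist of the points of $S$ whose $l$ is minimal for the given $m$, and let $S_2=S\setminus S_1$. Each $m$ occurs at most once in $S_1$. Each $l$ occurs at most once in $S_2$. Indeed, suppose $(l,m),(l,m')\in S_2$ with $m<m'$. Then $(l',m)\in S$ for some $l'<l$, and the points $(l',m)$ and $(l,m')$ violate \eqref{chain}.

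Put $U_{kl}=\big(\sum_{m:(l,m)\in S_1}Z_{k+m}^q\big)^{1/q}$. By H\"older's inequality in $m$, the sum over $S_1$ is at most $\mc N\sum_{k,l}X_kY_{k+l}U_{kl}$. A second application of H\"older's inequality gives
\begin{equation*}
\sum_{k,l}X_kY_{k+l}U_{kl}\leq\Big(\sum_{k,l}Y_{k+l}^pU_{kl}^q\Big)^{\alpha_0}\Big(\sum_{k,l}X_k^{r'}U_{kl}^q\Big)^{\alpha_1}\Big(\sum_{k,l}X_k^{r'}Y_{k+l}^p\Big)^{\alpha_2}.
\end{equation*}
The first sum on the right equals $\sum_jY_j^p\sum_{S_1}Z^q_{j+m-l}$, which is at most $1$ because $m-l$ is injective. The second is at most $1$ because $m$ is injective on $S_1$. The third is clearly at most $1$. For $S_2$ we exchange the roles of $(l,Y,p)$ and $(m,Z,q)$.
\end{proof}

\subsection{Decomposition into level sets}
The next lemma is a version of the atomic decomposition used by Keel and Tao \cite{KT}. Its step size is adjustable, which will keep the constants uniform.

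\begin{lemma}\label{levels}
Let $0<a<1$, $0<\epsilon\leq1/3$, $V>0$ and $\|f\|_{1/a}=1$. There are nonnegative functions $f^k$ and numbers $d_k$, $k\in\Z$, with $f=\sum_kf^k$ almost everywhere, $\|d\|_{\ell^{1/a}}\leq2$, and
\begin{equation*}
\|f^k\|_{1/(a-\epsilon\eta)}\leq2\,d_k\,V^{-\epsilon\eta}e^{-k\eta}
\end{equation*}
whenever $|\eta|\leq1/2$ and $0<a-\epsilon\eta<1$.
\end{lemma}

\begin{proof}
Let $f^*$ be the nonincreasing rearrangement of $f$ on $(0,\infty)$ and let $V_k=Ve^{k/\epsilon}$. Define
\begin{equation*}
f^k=f\,\one_{\{f^*(V_{k+1})<f\leq f^*(V_k)\}},\qquad d_k^{1/a}=\int(f^k)^{1/a}+\int_{V_{k-1}}^{V_k}(f^*)^{1/a}.
\end{equation*}
Then $f=\sum f^k$ almost everywhere and $\sum d_k^{1/a}=2$. The set where $f^k\neq0$ has measure at most $V_{k+1}$. For $\eta\leq0$, H\"older's inequality therefore bounds the norm by $d_kV_{k+1}^{-\epsilon\eta}\leq e^{1/2}d_kV_k^{-\epsilon\eta}$. Since $V_k-V_{k-1}\geq V_k/2$, we also have $f^k\leq f^*(V_k)\leq d_k(2/V_k)^a$. For $\eta>0$, interpolation between $L^{1/a}$ and $L^\infty$ then bounds the norm by $d_k(2/V_k)^{\epsilon\eta}$.
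\end{proof}

\subsection{Averages over dilations}
For the lower bound we need functions that are nearly extremal for all angles of a cell at once. We build them by taking $L^p$-averages of Gaussians over dilations. This is modeled on the $L^p$-averages over rotations in \cite{AC}.

Choose $k$ with $\alpha_k=\delta$, and let $i,j$ be the other two indices. For $\tau\in\R$ define
\begin{equation*}
\Gamma_k^\tau=\gamma_k^{\tau-2w},\qquad \Gamma_i^\tau=\Big(\frac1{6w}\int_{\tau-3w}^{\tau+3w}(\gamma_i^t)^{p_i}\dd t\Big)^{1/p_i},
\end{equation*}
and define $\Gamma_j^\tau$ in the same way as $\Gamma_i^\tau$. Each of these functions has norm $1$ in the corresponding space.

\begin{lemma}\label{dilate}
If $|\tau_0|$, $|\tau_1+\log c|$ and $|\tau_2+\log s|$ are at most $w$, then
\begin{equation*}
\Lambda_\theta(\Gamma_0^{\tau_0},\Gamma_1^{\tau_1},\Gamma_2^{\tau_2})\geq\frac{e^{-16}}{15}\,K\,W(\theta).
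\end{equation*}
\end{lemma}

\begin{proof}
Fix $x_i$ and $x_j$. Since $a_i+a_j=1+\delta$, we set
\begin{equation*}
\rho=\frac1{1+\delta},\qquad P_t=\gamma_i^{t-\log\ell_i}(x_i)\,\gamma_j^{t-\log\ell_j}(x_j),\qquad M=\frac1{6w}\int_{-2w}^{2w}P_t^\rho\dd t .
\end{equation*}
Restrict the integrals that define $\Gamma_i$ and $\Gamma_j$ and apply H\"older's inequality. This gives
\begin{equation}\label{GG}
\Gamma_i^{\tau_i}(x_i)\,\Gamma_j^{\tau_j}(x_j)\geq M^{1+\delta}.
\end{equation}

As a function of $t$, $P_t^\rho$ is a multiple of $\exp(-nt-Be^{-2t})$ for some $B\geq0$. Fix $|t|\leq w$. Let $|\tau|\leq1/(2\sqrt n)$, with the sign of $\tau$ chosen so that $(Be^{-2t}-n/2)\tau\geq0$. Then
\begin{equation*}
\log\frac{P_{t+\tau}^\rho}{P_t^\rho}=-n\tau+Be^{-2t}(1-e^{-2\tau})\geq-\frac n2\,(e^{-2\tau}-1+2\tau)\geq-2n\tau^2\geq-\frac12 .
\end{equation*}
By \eqref{window}, $1\leq w\sqrt n\leq1/\delta$. In particular $|t+\tau|\leq2w$. Integrating in $\tau$ gives $6wM\geq P_t^\rho/(4\sqrt n)$, so $P_t^\rho\leq24M/\delta$. Now $P_t=P_t^\rho(P_t^\rho)^\delta$ and $(24/\delta)^\delta\leq72^{1/3}<5$. Together with \eqref{GG} this shows that
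\begin{equation}\label{GG2}
\Gamma_i^{\tau_i}(x_i)\,\Gamma_j^{\tau_j}(x_j)\geq\frac1{30w}\int_{-w}^wP_t\dd t .
\end{equation}

Multiply \eqref{GG2} by $\Gamma_k^{\tau_k}(x_k)$, integrate, and use Lemma \ref{gauss} for each $t$. The $i$-th and $j$-th arguments of $E$ equal $t$. The $k$-th equals $t+d$, where $d=\tau_k+\log\ell_k-2w-t\in[-4w,0]$. Hence
\begin{equation*}
-\log E=\frac n2\big(\log(1-\delta+\delta e^{2d})-2\delta d\big)\leq\frac{n\delta}2\,(e^{2d}-1-2d)\leq n\delta\min\{d^2,|d|\}.
\end{equation*}
Since $n\delta\min\{w^2,w\}\leq1$, we get $E\geq e^{-16}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Lower bound.} Fix $l$ and a finitely supported sequence $Z\geq0$ with $\|Z\|_q=1$. Take
\begin{equation*}
f_0=\Gamma_0^0,\qquad f_1=\Gamma_1^{lw},\qquad f_2=\sup_mZ_m\Gamma_2^{mw}.
\end{equation*}
Then $\|f_2\|_q^q\leq\sum_mZ_m^q=1$. For $\theta\in I_{lm}$ we use $f_2\geq Z_m\Gamma_2^{mw}$ and Lemma \ref{dilate}. This gives $N_0(\mu)\geq C^{-1}K\sum_m\nu_{lm}Z_m$. Taking the supremum over $Z$ and $l$ produces the first term in \eqref{calN}. The second is obtained by exchanging the roles of $f_1$ and $f_2$.

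\smallskip
\noindent\emph{Upper bound.} Let
\begin{equation*}
\epsilon=\frac1{nw}=\min\big\{\delta,\sqrt{\delta/n}\,\big\}.
\end{equation*}
Let $\eta$ be a permutation of $(\frac12,-\frac12,0)$. The numbers $\tilde\alpha_i=\alpha_i+\epsilon\eta_i$ are at least $\delta/2$ and have sum $1$, so they define interior exponents. Denote the corresponding quantities by $\widetilde K$ and $\widetilde W$.

We have $\log K=\sum_i\phi(\alpha_i)$, where $\phi(x)=\frac n2\big(x\log x-(1-x)\log(1-x)\big)$. For $\delta/2\leq x<1$ we have $\phi''(x)\leq n/(2x)\leq n/\delta$. Since $n\epsilon^2\leq\delta$, Taylor's formula gives
\begin{equation}\label{Ktilde}
\widetilde K\leq K\exp\Big(\frac14+\epsilon\sum_i\eta_i\phi'(\alpha_i)\Big).
\end{equation}
Since $n\epsilon=1/w$, we also have
\begin{equation}\label{Wtilde}
\widetilde W\leq W\exp\Big(\frac12+\eta_1l+\eta_2m\Big)\qquad\text{on }I_{lm}.
\end{equation}

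Let $\|f_i\|_{p_i}=1$. Decompose $f_i$ by Lemma \ref{levels}, with $a=a_i$ and $V=e^{\phi'(\alpha_i)}$, and call the coefficients $d^i_k$. The decomposition does not depend on $\eta$. Apply Lemma \ref{heat} with the perturbed exponents to the pieces $f_0^k$, $f_1^{k+l+j_1}$ and $f_2^{k+m+j_2}$. The factors $V^{-\epsilon\eta_i}$ cancel the linear term in \eqref{Ktilde}. Using \eqref{Wtilde} and $\sum_i\eta_i=0$, we obtain
\begin{equation*}
\int_{I_{lm}}\Lambda_\theta\big(f_0^k,f_1^{k+l+j_1},f_2^{k+m+j_2}\big)\dd\mu\leq CK\,\nu_{lm}\,d^0_k\,d^1_{k+l+j_1}\,d^2_{k+m+j_2}\,e^{-\eta_1j_1-\eta_2j_2}.
\end{equation*}
For each $(j_1,j_2)\in\Z^2$ choose $\eta$ so that $\eta_1j_1+\eta_2j_2=\frac12\max\{|j_1|,|j_2|\}$. Sum over $k,l,m$ by Lemma \ref{discrete}, and then over $j_1,j_2$. The result is
\begin{equation*}
\int_0^\pi\Lambda_\theta(f_0,f_1,f_2)\dd\mu\leq CK\mc N\sum_{j_1,j_2}e^{-\frac12\max\{|j_1|,|j_2|\}}\leq CK\mc N .\qedhere
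\end{equation*}
\end{proof}

\section{The admissible kernels for hard potentials}

In this section implicit constants may depend on $n,p,q,\lambda$. The substitution $\theta\mapsto\pi-\theta$ exchanges $(g,p,D)$ with $(h,q,D^*)$, so it will be enough to treat one end of the interval $(0,\pi)$. We write
\begin{equation*}
\mc Q(x)=\int_0^\pi\!\int f_1(x_1)f_2(x_2)\,\Omega\dd\sigma\dd\mu .
\end{equation*}
Thus $N_\lambda(\mu)$ is the norm of the map $(f_1,f_2)\mapsto\mc Q$ from $L^p\times L^q$ to $L^r$. We first give the test functions.

\begin{lemma}\label{test}
Let $1<p,q<\infty$. Then $\|D\|_{\ell^{q'}}\lesssim N_\lambda(\mu)$. If $r=\infty$, then $\|D\|_H\lesssim N_\lambda(\mu)$.
\end{lemma}

\begin{proof}
For nonnegative $(Y_k)_{0\leq k\leq L}$ and $(Z_m)_{m\geq0}$ put
\begin{equation*}
f_1=\sup_kY_k2^{kn/p}\one_{\{|x|\leq2^{2-k}\}},\qquad f_2=\sup_mZ_m2^{-mn/q}\one_{\{|x|\leq2^{m+2}\}} .
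\end{equation*}
Then $\|f_1\|_p\lesssim\|Y\|_p$ and $\|f_2\|_q\lesssim\|Z\|_q$. Let $|x|\leq2^{-L}$, and consider the region
\begin{equation*}
2^{-k-m-1}<s\leq2^{-k-m},\qquad 2^m\leq|y|<2^{m+1}.
\end{equation*}
On it, $|x_1|\leq2^{2-k}$ and $|x_2|\leq2^{m+2}$, and so $\Omega\gtrsim1$. These regions are disjoint for different $(k,m)$, and their measures are comparable to $2^{-(k+m)n/q'}D_{k+m}2^{mn}$. Since $1/p-1/q'=1/r$,
\begin{equation*}
\mc Q(x)\gtrsim\sum_{k,m}2^{kn/r}D_{k+m}Y_kZ_m\qquad\text{for }|x|\leq2^{-L}.
\end{equation*}
Take $L=0$ for the first claim, and arbitrary $L$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $W\approx s^{-n/q'}+c^{-n/p'}$, the second case is a consequence of Theorem \ref{thm1}(ii). In the other two cases the lower bounds follow from Lemma \ref{test} and symmetry. It remains to prove the upper bounds.

\smallskip
\noindent\emph{Interior exponents.} We use $N_\lambda\leq N_0\lesssim\mc N$. On each cell $I_{lm}$, both $s$ and $c$ vary by a bounded factor, so
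\begin{equation*}
\sup_{l,m}\nu_{lm}\lesssim\|D\|_{\ell^\infty}+\|D^*\|_{\ell^\infty}.
\end{equation*}
If $l\geq1$, then $c\leq e^{-w}$ and $s$ is bounded below. Hence only boundedly many $m$ have $\nu_{lm}\neq0$, and $\|(\nu_{lm})_m\|_{\ell^{q'}}\lesssim\sup\nu_{lm}$. If $l=0$, then $W\lesssim s^{-n/q'}$. Each $I_{0m}$ meets boundedly many dyadic ranges of $s$, and conversely, so $\|(\nu_{0m})_m\|_{\ell^{q'}}\lesssim\|D\|_{\ell^{q'}}$. The second term in \eqref{calN} is handled symmetrically.

\smallskip
\noindent\emph{The case $r=\infty$, $1<p<\infty$, $\lambda>0$.} Here $q=p'$. Splitting $\mu$ in two and using symmetry, we may assume that it is carried by $(0,\pi/2]$. Fix $x$ and let $\|f_1\|_p=\|f_2\|_q=1$. Divide the domain of integration into the pieces
\begin{equation*}
2^{-j-1}<s\leq2^{-j},\qquad2^m\leq|y|<2^{m+1}\qquad(j\geq0,\ m\in\Z),
\end{equation*}
and put $k=j-m$. On such a piece,
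\begin{equation}\label{shells}
2^{-k-1}<|x_1-x|<2^{1-k},\qquad2^{m-1}<|x_2-x|<2^{m+1}.
\end{equation}
Let $Y_k$ be the $L^p$ norm of $f_1$ on the first shell, and $Z_m$ the $L^q$ norm of $f_2$ on the second. Then $\|Y\|_p\leq2$ and $\|Z\|_q\leq2$. By H\"older's inequality for $\sigma$, the piece contributes $O(D_{k+m}Y_kZ_m\sup\Omega)$ to $\mc Q(x)$.

For $k\in\Z$ define
\begin{equation*}
\varrho_k=2^{-\lambda|k|}+\one_{\{2^{|k|-2}\leq|x|\leq2^{|k|+2}\}},
\end{equation*}
so that $\sum_k\varrho_k\lesssim1$ uniformly in $x$. We claim that on each piece
\begin{equation}\label{Omega}
\Omega\lesssim\one_{\{k,m\geq0\}}+\varrho_k+\varrho_m .
\end{equation}
If $k,m\geq0$, this follows from $\Omega\leq1$. If $m<0$, it follows from $\Omega\leq|y|^\lambda$. Suppose that $k<0$, so that $m\geq|k|$. We may assume that the indicators in $\varrho_k$ and $\varrho_m$ both vanish. Then \eqref{shells} gives $|x_1|\geq2^{|k|-2}$ and $|x_2|\geq2^{m-2}$. Hence
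\begin{equation*}
\Omega\leq\big(\jb{x_1}^{-1}+\jb{x_2}^{-1}\big)^\lambda\lesssim2^{-\lambda|k|},
\end{equation*}
which proves \eqref{Omega}.

Summing over the pieces, we obtain
\begin{equation*}
\mc Q(x)\lesssim\|D\|_H+\|D\|_{\ell^{q'}}+\|D\|_{\ell^{p'}} .
\end{equation*}
The last two terms are the norms of the first row and the first column of the Hankel matrix, and so each is at most $\|D\|_H$. This completes the proof.
\end{proof}

We close with the claim made about the kernel \eqref{example}, for interior exponents. From \eqref{defE} we have
\begin{equation*}
E(t_0,t_1,t_2)\leq\delta^{-n/2}e^{-n\delta|t_2-t_0|}.
\end{equation*}
By Lemma \ref{gauss}, $\int\Lambda_\theta(\gamma_0^{t_0},\gamma_1^{t_1},\gamma_2^{t_2})\dd\mu\lesssim\sup_jD_j$ for this kernel, uniformly in $t_0,t_1,t_2$. For $0\leq\kappa\leq1/q'$, the supremum in \eqref{dual} with $\lambda=0$ is therefore finite over centered Maxwellians, although $N_0(\mu)=\infty$.

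\end{document}
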